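\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ga}{\Gamma_K}
\newcommand{\gta}{\Gamma_K^{ta}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{The strong Massey property for number fields, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field without a primitive $p$th root of unity. Maire,
Min\'a\v c, Ramakrishna and T\^an proved, by the method of Scholz and Reichardt,
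that the absolute and the tame Galois group of $K$ have the strong $n$-fold
Massey property for all $n\geq 3$. We give a short proof in which no auxiliary
prime has to be selected or controlled. The unipotent representation is built
column by column. The obstruction to a new column is linear in the next
character, so it vanishes at every prime where that character is locally trivial.
\end{abstract}

\maketitle

Let $K$ be a number field, $\ga$ its absolute Galois group, and $\gta$ the Galois
group of its maximal tamely ramified extension. Let $p$ be a prime number, and
let $\zeta_m$ denote a primitive $m$th root of unity.

Write $U_k$ for the group of upper unitriangular $k\times k$ matrices over
$\F_p$, and $\varphi:U_{n+1}\to\F_p^n$ for the homomorphism that reads off the
entries in positions $(i,i+1)$. Let $\Gamma$ be a profinite group and
$\chi_1,\dots,\chi_n\in H^1(\Gamma,\F_p)$. A \emph{lift} of
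\[
\theta=(\chi_1,\dots,\chi_n):\Gamma\longrightarrow\F_p^n
\]
is a homomorphism $\rho:\Gamma\to U_{n+1}$ with $\varphi\circ\rho=\theta$. By
Dwyer \cite{Dwyer}, the Massey product $\langle\chi_1,\dots,\chi_n\rangle$
\emph{vanishes} exactly when $\theta$ has a lift, and is \emph{defined} exactly
when $\theta$ lifts to the quotient of $U_{n+1}$ by its center. As in
\cite{MMRT}, we take these as definitions.

\begin{Definition}
Let $n\geq3$. The group $\Gamma$ has the \emph{strong $n$-fold Massey property}
relative to $p$ if $\theta$ has a lift whenever
\begin{equation}\label{cup}
\chi_i\cup\chi_{i+1}=0\quad\text{in }H^2(\Gamma,\F_p)\qquad(1\leq i<n).
\end{equation}
\end{Definition}

A vanishing product is defined. A defined product satisfies \eqref{cup}, because
the entry in position $(i,i+2)$ is a cochain with coboundary
$-\chi_i\cup\chi_{i+1}$. So the strong property says that these three conditions
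are equivalent.

\medskip

The vanishing of defined Massey products for $\ga$ was first proved by Hopkins
and Wickelgren \cite{HoWi} for $n=3$ and $p=2$. Min\'a\v c and T\^an \cite{MT}
extended that case to all fields, and Harpaz and Wittenberg \cite{HW} settled all
$n$ and $p$ over number fields. The strong property can fail: it does for $K=\Q$,
$p=2$ and $n=4$ \cite[Example A.15]{GMT}. Our purpose is to give a simpler proof
of the following theorem of Maire, Min\'a\v c, Ramakrishna and T\^an
\cite[Theorem 1]{MMRT}.

\begin{Theorem}\label{main}
If $\zeta_p\notin K$, then both $\ga$ and $\gta$ have the strong $n$-fold Massey
property relative to $p$, for every $n\geq 3$.
\end{Theorem}

The proof in \cite{MMRT} follows Scholz, Reichardt and Neukirch \cite{Neukirch}.
It climbs from $\theta$ to $\rho$ through central extensions by $\Z/p$. A step
may add a ramified prime, which could obstruct a later step. Each such prime is
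therefore chosen subject to splitting and congruence conditions, is assigned a
local solution of the whole problem (a \emph{local plan}), and is kept on that
plan until the end.

We climb instead through the tower
$U_1\leftarrow U_2\leftarrow\dots\leftarrow U_{n+1}$. Since
$U_{k+1}=\F_p^k\rtimes U_k$, the obstruction at step $k$ is the image of $\chi_k$
under a connecting homomorphism. It is thus zero at every prime that splits
completely in the field cut out by $\theta$, \emph{whatever the earlier columns do
at that prime}. We may then allow ramification at all these primes from the
start, and impose nothing there. They are numerous enough to give complete
freedom at the finitely many primes that do matter.

This removes the governing fields, the Gras--Munnier theorem, the approximation
result of \cite[Proposition 1.4]{HLMR}, the conditions and local plans at
auxiliary primes, and the separate treatment of split embedding problems. We quote
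only the duality theorems of Tate and Poitou, which we need for nontrivial
coefficients, and the density of completely split primes. The local case, which is
an input in \cite{MMRT}, is proved here too. Our argument uses the shape of
$U_{n+1}$: it does not give the lifting theorem for arbitrary $p$-groups
\cite[Theorem 2.2]{MMRT}, and we do not bound the number of ramified primes.

\medskip

The same induction works modulo $p^r$. It recovers the existence statements of
\cite[Theorem 2]{MMRT}, with triangular image, and without the local lifting
theorems of B\"ockle and Emerton--Gee used there.

\begin{Theorem}\label{higher}
Assume $\zeta_p\notin K$. Let $\Gamma$ be $\ga$ or $\gta$, let
$\theta:\Gamma\to\F_p^n$ satisfy \eqref{cup}, and let $r\geq1$.
\begin{enumerate}
\item[(i)] Some lift of $\theta$ is the reduction of an upper triangular
representation $\Gamma\to\GL_{n+1}(\Z/p^r)$.
\item[(ii)] This representation can be taken unitriangular if
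$\zeta_{p^r}\in K_v$ for all primes $v$ at which $\theta$ ramifies.
\end{enumerate}
\end{Theorem}

Several ingredients come from earlier work. Fixing local solutions in advance at
the ramified primes of $\theta$ is the strategy of \cite{Neukirch,HLMR,MMRT}.
Proposition~\ref{hasse} is a Hasse principle and Grunwald--Wang statement of a
classical kind; compare \cite[Chapter IX, \S\S1--2]{NSW} and, for Chebotarev sets
of primes, \cite{Ivanov}. Induction along semidirect products with abelian kernel
is familiar from the Grunwald problem \cite{Harari,DLN}, and Conti, Demarche and
Florence \cite{CDF} lift local triangular representations by induction on the
dimension. P\'al and Quick \cite{PQ} use a Hasse principle for abelian kernels,
with $\zeta_p\notin K$, in a related problem with $n=3$; for general $n$ they rely
on \cite{MMRT}. What we add is the observation that, along the tower of columns,
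the completely split primes need no control.

\medskip

From now on $\zeta_p\notin K$. In particular $p$ is odd, so the archimedean
places contribute nothing to the cohomology below, and ``prime'' means finite
prime. For a prime $v$ we write $\Gamma_v$ for the absolute Galois group of $K_v$,
fix an embedding $\Gamma_v\to\ga$ as a decomposition group, and write $x|_v$ for
the pullback of $x$ to $\Gamma_v$. Homomorphisms and cochains are continuous.

\section{Tools for adding a column}

\subsection{Columns and cocycles}\label{columns}

Let $\Gamma$ be a profinite group and let $\rho:\Gamma\to U_k$ be a lift of
$(\chi_1,\dots,\chi_{k-1})$. Let $\Gamma$ act on $M=\F_p^k$ through $\rho$. The
last coordinate $\lambda$ gives an exact sequence of $\Gamma$-modules
$0\to N\to M\xrightarrow{\lambda}\F_p\to0$, and hence an exact sequence
\begin{equation}\label{les}
H^1(\Gamma,N)\longrightarrow H^1(\Gamma,M)\xrightarrow{\ \lambda\ }
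H^1(\Gamma,\F_p)\xrightarrow{\ \delta\ }H^2(\Gamma,N).
\end{equation}
For a function $c:\Gamma\to M$, the map
\[
\begin{pmatrix}\rho&c\\0&1\end{pmatrix}:\Gamma\longrightarrow U_{k+1}
\]
is a homomorphism if and only if $c(gh)=c(g)+g\,c(h)$, that is, $c$ is a cocycle.
Its entry in position $(k,k+1)$ is $\lambda\circ c$. Therefore
\begin{center}
\emph{$\rho$ extends to a lift of $(\chi_1,\dots,\chi_k)$ if and only if
$\delta\chi_k=0$.}
\end{center}
Conjugation by $\left(\begin{smallmatrix}I&m\\0&1\end{smallmatrix}\right)$
replaces $c(g)$ by $c(g)+m-gm$. So cohomologous cocycles give homomorphisms that
are conjugate in $U_{k+1}$.

\subsection{Duality}

Let $\Sigma$ be a set of primes of $K$, possibly infinite, that contains those
above~$p$. Let $K_\Sigma$ be the maximal extension of $K$ unramified at all primes
outside $\Sigma$, and put $G=\Gal(K_\Sigma/K)$. For a finite Galois module $N$ of
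$p$-power order, put $N'=\Hom(N,\mu_{p^\infty})$. We write all modules additively.

\begin{theo}[Tate, Poitou]\label{duality}
Let $N$ be a finite module of $p$-power order, over $\Gamma_v$ in {\rm(i)} and
over $G$ in {\rm(ii)} and {\rm(iii)}.
\begin{enumerate}
\item[(i)] For $i=0,1,2$, the cup product gives a perfect pairing of finite groups
\[
(\ ,\ )_v:H^i(\Gamma_v,N)\times H^{2-i}(\Gamma_v,N')\longrightarrow\Q/\Z.
\]
\item[(ii)] The kernels of
\[
H^2(G,N)\to\prod_{v\in\Sigma}H^2(\Gamma_v,N)\quad\text{and}\quad
H^1(G,N')\to\prod_{v\in\Sigma}H^1(\Gamma_v,N')
\]
are finite and dual to each other.
\item[(iii)] If $(y_v)\in\bigoplus_{v\in\Sigma}H^1(\Gamma_v,N')$ satisfies
$\sum_v(x|_v,y_v)_v=0$ for all $x\in H^1(G,N)$, then some $y\in H^1(G,N')$ has
$y|_v=y_v$ for all $v\in\Sigma$.
\end{enumerate}
\end{theo}

\begin{proof}
See \cite[Chapter I, Corollary 2.3 and Theorem 4.10]{Milne}, or
\cite[(7.2.6), (8.6.7), (8.6.10)]{NSW}.
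\end{proof}

\subsection{Local lifts}

The next lemma is due to Min\'a\v c and T\^an (\cite[Theorem 4.3]{MT},
\cite[Proposition 4.1]{MT2}); see also \cite[Theorem 3.5]{PS}. We give the usual
argument, which cuts at the zero characters and then uses duality, in the language
of \S\ref{columns}.

\begin{lemm}\label{local}
Let $\chi_1,\dots,\chi_n\in H^1(\Gamma_v,\F_p)$ satisfy \eqref{cup}. Then
$(\chi_1,\dots,\chi_n)$ has a lift. If no $\chi_i$ is zero, every lift of
$(\chi_1,\dots,\chi_{n-1})$ extends to one.
\end{lemm}

\begin{proof}
We use induction on $n$, the cases $n\leq1$ being clear. If $\chi_j=0$, take the
block diagonal sum of lifts of $(\chi_1,\dots,\chi_{j-1})$ and
$(\chi_{j+1},\dots,\chi_n)$.

Suppose that no $\chi_i$ is zero. Take a lift of $(\chi_1,\dots,\chi_{n-1})$, and
let $N\subset M=\F_p^n$ be as in \S\ref{columns}. Let $M_j$ be the span of the
first $j$ basis vectors $e_1,\dots,e_j$. Then $N=M_{n-1}$ and
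\begin{equation}\label{flag}
(g-1)e_{j+1}\equiv\chi_j(g)\,e_j\pmod{M_{j-1}}\qquad(g\in\Gamma_v,\ 1\leq j<n).
\end{equation}
By the case $j=n-1$, the map
\[
H^2(\Gamma_v,N)\longrightarrow H^2(\Gamma_v,N/M_{n-2})=H^2(\Gamma_v,\F_p)
\]
sends $\delta\chi_n$ to $\chi_{n-1}\cup\chi_n=0$. It remains to show that this map
is injective. By Theorem~\ref{duality}(i), this means that every equivariant
homomorphism $f:N\to\mu_p$ kills $M_{n-2}$. If $f\neq0$, then $\Gamma_v$ acts on
$\mu_p$ through a $p$-group, hence trivially. Applying $f$ to \eqref{flag} for
$j=1,\dots,n-2$ in turn gives $\chi_j(g)f(e_j)=0$ for all $g$, and so $f(e_j)=0$.
\end{proof}

\subsection{The completely split primes}\label{split}

Let $F/K$ be a finite Galois $p$-extension, and let $S$ be a finite set of primes
containing those above $p$ and those ramified in $F$. Put
\[
T=\{v\notin S: v\text{ splits completely in }F\},\qquad
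\Sigma=S\cup T,\qquad G=\Gal(K_\Sigma/K).
\]
Call a finite module \emph{unipotent} if its order is a power of $p$ and the group
acts on it through a $p$-group. The hypothesis $\zeta_p\notin K$ enters through
the next lemma, which plays the role of the linear disjointness in \cite{MMRT}.
The end of its proof is the argument known as Sah's lemma.

\begin{lemm}\label{detect}
Let $N$ be a unipotent $G$-module. If $y\in H^1(G,N')$ and $y|_v=0$ for all
$v\in T$, then $y=0$.
\end{lemm}

\begin{proof}
Let $E$ be the compositum of $F$ and the field cut out by the action on $N$. It is
a Galois $p$-extension of $K$. Choose $e\geq1$ with $p^eN=0$, and put
$L=E(\zeta_{p^e})$ and $H=\Gal(K_\Sigma/L)$. Represent $y$ by a cocycle. As $H$
acts trivially on $N'$, the restriction of $y$ to $H$ is a homomorphism, and
$y(ghg^{-1})=g\,y(h)$ for $g\in G$, $h\in H$. Its kernel therefore cuts out a
finite extension $L_1$ of $L$ that is Galois over $K$.

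A prime $v\notin S$ that splits completely in $L$ lies in $T$. Then $y|_v$ is a
coboundary for the trivial action, so it is the zero function, and $v$ splits
completely in $L_1$. The primes that split completely in $L$ and in $L_1$ have
densities $1/[L:K]$ and $1/[L_1:K]$. Hence $L_1=L$, and $y$ is a cocycle on
$\Gal(L/K)$.

The degree $[K(\zeta_p):K]$ is prime to $p$ and is not $1$, so $\zeta_p\notin E$.
Choose $z\in\Gal(L/E)$ that moves $\zeta_p$. It acts on $N'$ as an integer
$a\not\equiv1\pmod p$, and it is central in
$\Gal(L/K)\subset\Gal(E/K)\times(\Z/p^e)^\times$. Expanding $y(zg)=y(gz)$ gives
\[
(a-1)\,y(g)=(g-1)\,y(z).
\]
Since $a-1$ is invertible on $N'$, the cocycle $y$ is a coboundary.
\end{proof}

\begin{prop}\label{hasse}
For every unipotent $G$-module $N$,
\begin{enumerate}
\item[(i)] the map $H^2(G,N)\to\prod_{v\in S\cup T}H^2(\Gamma_v,N)$ is injective;
\item[(ii)] the map $H^1(G,N)\to\prod_{v\in S}H^1(\Gamma_v,N)$ is surjective.
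\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma~\ref{detect} and Theorem~\ref{duality}(ii). For (ii),
let $(y_v)\in\prod_{v\in S}H^1(\Gamma_v,N')$ be orthogonal to the image, and put
$y_v=0$ for $v\in T$. By Theorem~\ref{duality}(iii) this family comes from a
global class, which is zero by Lemma~\ref{detect}. So the image has trivial
annihilator, and we conclude by Theorem~\ref{duality}(i).
\end{proof}

\section{From local lifts to a global lift}

Let $\theta=(\chi_1,\dots,\chi_n):\ga\to\F_p^n$ be any homomorphism; the $\chi_i$
may be zero or linearly dependent. Let $F$ be the fixed field of its kernel, and
take $S$, $T$ and $G$ as in \S\ref{split}. Then $\theta$ factors through $G$, and
\begin{equation}\label{zero}
\chi_k|_v=0\qquad\text{for all $k$ and all $v\in T$.}
\end{equation}
The sets $S$ and $T$ do not change during the induction below.

\begin{theo}\label{global}
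For each $v\in S$, let $\psi_v:\Gamma_v\to U_{n+1}$ be a lift of $\theta|_v$. Then
$\theta$ has a lift $\rho:G\to U_{n+1}$ such that $\rho|_v$ is conjugate to
$\psi_v$ in $U_{n+1}$ for every $v\in S$.
\end{theo}

\begin{proof}
Let $\psi_v^{[k]}:\Gamma_v\to U_k$ be the upper left $k\times k$ block of
$\psi_v$. A conjugate of $\psi_v$ in $U_{n+1}$ is still a lift of $\theta|_v$. For
$k=1,\dots,n+1$ we construct a lift $\rho_k:G\to U_k$ of
$(\chi_1,\dots,\chi_{k-1})$ such that, after replacing each $\psi_v$ by a
conjugate,
\[
\rho_k|_v=\psi_v^{[k]}\qquad(v\in S).
\]
Then $\rho=\rho_{n+1}$ is the required lift. For $k=1$ there is nothing to do.
Suppose that $\rho_k$ is given, with $k\leq n$, and let $M$, $N$, $\lambda$,
$\delta$ be attached to it as in \S\ref{columns}. The module $N$ is unipotent. For
$v\in S$ we have
\[
\psi_v^{[k+1]}=\begin{pmatrix}\rho_k|_v&b_v\\0&1\end{pmatrix},
\]
where $b_v:\Gamma_v\to M$ is a cocycle with $\lambda\circ b_v=\chi_k|_v$.

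\smallskip

$\bullet$ \emph{A new column exists.} Consider
$(\delta\chi_k)|_v=\delta(\chi_k|_v)$. For $v\in S$ it is zero because
$\chi_k|_v=\lambda\circ b_v$. For $v\in T$ it is zero by \eqref{zero}.
Proposition~\ref{hasse}(i) gives $\delta\chi_k=0$. So there is a cocycle
$c:G\to M$ with $\lambda\circ c=\chi_k$.

\smallskip

$\bullet$ \emph{It can be matched with the $b_v$.} For $v\in S$, the cocycle
$b_v-c|_v$ takes values in $N$. By Proposition~\ref{hasse}(ii), there is a cocycle
$x:G\to N$ such that $x|_v$ is cohomologous to $b_v-c|_v$ for every $v\in S$. Put
\[
\rho_{k+1}=\begin{pmatrix}\rho_k&c+x\\0&1\end{pmatrix}.
\]
This is a lift of $(\chi_1,\dots,\chi_k)$. For $v\in S$ the cocycles $(c+x)|_v$
and $b_v$ are cohomologous, so $\rho_{k+1}|_v=u_v\psi_v^{[k+1]}u_v^{-1}$ with
$u_v\in U_{k+1}$. Conjugating $\psi_v$ by $\mathrm{diag}(u_v,I)$ completes the
step.
\end{proof}

\section{Applications}

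\subsection{The strong Massey property}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be $\ga$ or $\gta$, and let $\theta:\Gamma\to\F_p^n$ satisfy
\eqref{cup}. Its pullbacks to $\ga$ and to each $\Gamma_v$ also satisfy
\eqref{cup}. Let $S$ consist of the primes above $p$ and the primes where $\theta$
ramifies. Choose a lift $\psi_v$ of $\theta|_v$ for each $v\in S$, as follows.
\begin{itemize}
\item[$-$] If $\theta$ is ramified at $v$, use Lemma~\ref{local}.
\item[$-$] If $\theta$ is unramified at $v$, take $\psi_v$ unramified: the
quotient of $\Gamma_v$ by inertia is $\widehat\Z$, and we send its generator
$\mathrm{Frob}_v$ to any element of $\varphi^{-1}(\theta(\mathrm{Frob}_v))$.
\end{itemize}
Theorem~\ref{global} gives a lift $\rho:\ga\to G\to U_{n+1}$ of $\theta$. This
settles the case $\Gamma=\ga$.

A homomorphism from $\ga$ to a finite $p$-group factors through $\gta$ if and only
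if it is unramified at the primes above $p$. So if $\Gamma=\gta$, then $\theta$ is
unramified at each $v\mid p$. The same holds for $\psi_v$, and for its conjugate
$\rho|_v$. Hence $\rho$ factors through $\gta$.
\end{proof}

\begin{rema}
Let $X$ be a set of primes of Dirichlet density one, which need not contain the
primes above $p$. The proof of Lemma~\ref{detect}, and so of
Theorem~\ref{global}, is unchanged if $T$ is replaced by $T\cap X$. If $\theta$ is
unramified outside $X$, the lift obtained above is then unramified outside $X$ too.
Thus $\Gal(K_X/K)$ has the strong $n$-fold Massey property for all $n\geq3$.
\end{rema}

\subsection{Lifts modulo \texorpdfstring{$p^r$}{prime powers}}

Put $R=\Z/p^r$. The local step in the next proof is modeled on the lifting of
wound Kummer flags in \cite{CDF}.

\begin{proof}[Proof of Theorem~\ref{higher}]
Put $D=1+pR$ in case (i) and $D=\{1\}$ in case (ii). Let $W_k$ be the $p$-group of
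upper triangular $k\times k$ matrices over $R$ with diagonal entries in $D$. A
homomorphism to $W_k$ is called a lift if its reduction modulo $p$ is one.

Suppose we are given a homomorphism $\rho_k$ to $W_k$ and a character $d$ with
values in $D$. Let the group act on $M=R^k$ through $d^{-1}\rho_k$, let
$\lambda:M\to\F_p$ be the last coordinate modulo $p$, and put $N=\ker\lambda$.
The module $N$ is unipotent. The homomorphisms to $W_{k+1}$ with diagonal blocks
$\rho_k$ and $d$ are the maps
\begin{equation}\label{twisted}
\begin{pmatrix}\rho_k&d\cdot c\\0&d\end{pmatrix},
\qquad c\text{ a cocycle with values in }M.
\end{equation}
As in \S\ref{columns}, the entry in position $(k,k+1)$ reduces to
$\lambda\circ c$, the sequence \eqref{les} is exact, and cohomologous cocycles give
conjugate homomorphisms.

\smallskip

$\bullet$ \emph{Local lifts.} Take $S$ as in \S\ref{proofmain}. For $v\in S$ we
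construct a lift $\psi_v:\Gamma_v\to W_{n+1}$ of $\theta|_v$. If $\theta$ is
unramified at $v$, take $\psi_v$ unramified. If $\zeta_p\notin K_v$, a unipotent
$\Gamma_v$-module $N$ has no nonzero equivariant map to $\mu_{p^\infty}$. Then
$H^2(\Gamma_v,N)=0$ by Theorem~\ref{duality}(i), and all columns can be added with
$d=1$.

In the remaining case, the cyclotomic character $\epsilon:\Gamma_v\to R^\times$
takes values in $D$. By forming block diagonal sums, we may assume that no
$\chi_i|_v$ is zero. Start from $\rho_1=1$. Given a lift $\rho_k$ of the first
$k-1$ characters, with last diagonal entry $d_k$, choose $d=d_k\epsilon^{-1}$. The
last coordinate is then an equivariant surjection $\ell:M\to\mu_{p^r}$. By
Lemma~\ref{local}, $\chi_k|_v$ comes from $H^1(\Gamma_v,M/pM)$. It will come from
$H^1(\Gamma_v,M)$ if $H^2(\Gamma_v,pM)\to H^2(\Gamma_v,M)$ is injective. By
duality, we must extend each equivariant homomorphism $f:pM\to\mu_{p^\infty}$
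equivariantly to $M$. By \eqref{flag}, $e_k$ generates the $\Gamma_v$-module
$M/pM$, and hence generates $M$. So $f$ is determined by
$f(pe_k)\in\mu_{p^{r-1}}$. As $\ell(pe_k)$ generates $\mu_{p^{r-1}}$, the map $f$
is the restriction of a multiple of $\ell$.

\smallskip

$\bullet$ \emph{The global lift.} Proposition~\ref{hasse}(ii), applied to the
trivial module $D$, gives characters $d_1,\dots,d_{n+1}:G\to D$ that restrict to
the diagonal entries of $\psi_v$ for all $v\in S$. These entries do not change when
$\psi_v$ is conjugated in $W_{n+1}$. Now run the proof of Theorem~\ref{global},
starting from $\rho_1=d_1$ and using \eqref{twisted} with $d=d_{k+1}$ at step $k$.
That proof uses only \eqref{zero}, Proposition~\ref{hasse} and the properties of
\eqref{twisted} listed above. It gives a lift $G\to W_{n+1}$ of $\theta$ whose
restriction at each $v\in S$ is conjugate to $\psi_v$. When $\Gamma=\gta$, this
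lift is unramified above $p$, so it factors through $\gta$.
\end{proof}

\end{document}
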